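\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{On the number of crossings along a string\\ in the plane and on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karol conjectured that every string graph on a surface of Euler genus $g$ has a
representation in which the number of crossings on each curve is bounded in terms of $g$
and the degree of the corresponding vertex.
We disprove this conjecture on every surface, and already in the plane.
There are bipartite string graphs with $n$ vertices and $O(n)$ edges in which $n/3-O(1)$
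vertices have degree five, and in every planar representation the curve of each of these
vertices has at least $n/3-O(1)$ crossings.

On the other hand, we prove that the conjecture becomes true on every surface once the
degree of a vertex is replaced by the sum of the degrees of its neighbors.
In particular, string graphs of bounded degree on a fixed surface need only boundedly many
crossings per curve.
This follows from a redrawing theorem which also shows that on every surface the local
crossing number of a graph is bounded by a function of its local pair-crossing number.
\end{abstract}

\section{Introduction}

A \emph{string representation} of a graph $G$ on a surface $\Sigma$ assigns a simple curve
in $\Sigma$ to every vertex of $G$, so that two curves meet if and only if their vertices
are adjacent, and no point lies on three curves.
A graph that has such a representation is a \emph{string graph} on $\Sigma$.
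Following~\cite{Karol}, we call every common point of two curves of a representation a
\emph{crossing}.
Surfaces are connected and closed, orientable or not, and we do not distinguish between
the plane and the sphere.\footnote{A surface has \emph{Euler genus} $g$ if its Euler
characteristic is $2-g$.}
The degree of a vertex $u$ is denoted by $d(u)$ and its set of neighbors by $N(u)$.

A basic difficulty with string graphs is that two curves may be forced to cross many times.
Kratochv\'il and Matou\v{s}ek~\cite{KM} found $n$-vertex string graphs that require
$2^{\Omega(n)}$ crossings in the plane.
Schaefer and \v{S}tefankovi\v{c}~\cite{SS} showed that $2^{O(m)}$ crossings always suffice
there, where $m$ is the number of edges.
Schaefer, Sedgwick and \v{S}tefankovi\v{c}~\cite{SSS} used word equations to obtain a
doubly exponential bound on any fixed surface.
These bounds depend on the size of the whole graph.
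Karol conjectured that there is also a local bound.

\begin{conj}[Karol~\cite{Karol}]\label{conj:karol}
There is a function $f$ such that every string graph on a surface of Euler genus $g$ has a
representation on that surface in which the curve of each vertex $u$ has at most
$f(d(u),g)$ crossings.
\end{conj}

Our first result is that $f(5,g)$ does not exist for any $g$.

\begin{thm}\label{thm:lower}
For every $k\ge 3$ there is a bipartite string graph $G_k$ in the plane, with $3k+4$
vertices and $8k$ edges, that has $k$ vertices of degree five with the following property:
in every planar representation of $G_k$ the curve of each of them has at least $k-5$
crossings.
Furthermore, in every representation of $g+1$ disjoint copies of $G_k$ on a surface of
Euler genus $g$, the curve of some vertex of degree five has at least $k-5$ crossings.
\end{thm}

The planar case of Conjecture~\ref{conj:karol} is stated as a theorem
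in~\cite[Theorem~10]{Karol}, with $f(d,0)=2^d(d-1)+1$.
That statement cannot hold as written: it gives $f(5,0)=129$, which fails for $G_{135}$.
The product structure theorem that is the main result of~\cite{Karol} has a separate proof
there and does not rely on it.

The vertices of degree five in $G_k$ have neighbors of large degree.
Our second result shows that this is the only reason for the failure of the conjecture.
Set
\[
D(u)=\sum_{v\in N(u)} d(v).
\]

\begin{thm}\label{thm:upper}
There is a function $f$ such that every string graph on a surface of Euler genus $g$ has a
representation on that surface in which the curve of each vertex $u$ has at most
$f(D(u),g)$ crossings.
\end{thm}

Since $D(u)\le \Delta^2$ in a graph of maximum degree $\Delta$, we get the following
statement, which appears in~\cite{Karol} as a would-be consequence of
Conjecture~\ref{conj:karol}.

\begin{cor}\label{cor:degree}
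There is a function $h$ such that every string graph of maximum degree $\Delta$ on a
surface of Euler genus $g$ has a representation on that surface with at most $h(\Delta,g)$
crossings on each curve.
\end{cor}

Thus results about representations with boundedly many crossings per curve, such as those
of Hickingbotham and Wood~\cite{HW}, apply to all string graphs of bounded degree on a
fixed surface.

\paragraph{Redrawing graphs on surfaces.}
We derive Theorem~\ref{thm:upper} from a result about drawings of graphs.
In a \emph{drawing} the vertices are distinct points and each edge is a simple curve that
joins its endpoints and avoids all other vertices.
Two edges, adjacent or not, share finitely many interior points and cross properly at each
of them, and no three edges share an interior point.

\begin{thm}\label{thm:redraw}
There is a function $F$ with the following property.
Every drawing of a graph on a surface of Euler genus $g$ can be changed, without moving the
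vertices and without creating a new pair of crossing edges, so that for every $k$ each edge
that originally crossed at most $k$ other edges has at most $F(k,g)$ crossings.
\end{thm}

The \emph{local crossing number} of a graph on $\Sigma$ is the least $k$ for which it has a
drawing on $\Sigma$ with at most $k$ crossings on each edge.
Its \emph{local pair-crossing number} is the least $k$ for which it has a drawing on
$\Sigma$ in which each edge crosses at most $k$ other edges.

\begin{cor}\label{cor:lcr}
If a graph has local pair-crossing number $k$ on a surface of Euler genus $g$, then its
local crossing number on that surface is at most $F(k,g)$.
\end{cor}

In the plane, Theorem~\ref{thm:redraw} and Corollary~\ref{cor:lcr} are known, with a bound
that is exponential in $k$; see Schaefer and \v{S}tefankovi\v{c}~\cite{SS} and Ackerman and
Schaefer~\cite{AS}.
The planar argument places a thin window around an edge, and uses an inversion to copy
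parts of the drawing from the outside of the window to its inside.
We take the window from~\cite{SS}.
However, on other surfaces the outside of the window is not a disk and cannot be copied.
Instead, we encode the outside by a word over a bounded alphabet, and use Higman's lemma to
show that all but boundedly many of its arcs can be thrown away.

Related rerouting results are known for disjoint paths on surfaces~\cite{GHR,Mazoit}.
There a new path may use pieces of several old paths.
This is not allowed in Theorem~\ref{thm:redraw}, since a piece of one edge may cross edges
that another edge must avoid.

\paragraph{Organization.}
Section~\ref{sec:lower} contains the construction and the proof of
Theorem~\ref{thm:lower}.
We prove Theorem~\ref{thm:redraw} in Section~\ref{sec:redraw} and deduce
Theorem~\ref{thm:upper} from it in Section~\ref{sec:strings}.

All representations in this paper have finitely many crossings.
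Every string graph has such a representation (see~\cite{Karol} for a proof on surfaces),
and no other representation can satisfy Conjecture~\ref{conj:karol}.
The union of the curves is then a finite embedded graph, so we may take the curves to be
piecewise linear.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The graph $G_k$ consists of
\begin{itemize}
\item a path $b_0,c_1,b_1,c_2,\ldots,b_{k-1},c_k,b_k$;
\item three vertices $a_0,a_1,a_2$, where $a_i$ is joined to every $c_j$ with
$j\equiv i \pmod 3$; and
\item vertices $u_1,\ldots,u_k$, each of which is joined to $b_0,b_k,a_0,a_1$ and $a_2$.
\end{itemize}
It has $3k+4$ vertices and $2k+k+5k=8k$ edges.
It is bipartite, with the vertices $a_i$ and $b_j$ on one side and the vertices $c_j$ and
$u_l$ on the other.
We use the same name for a vertex and for its curve.

\begin{prop}
$G_k$ is a string graph in the plane.
\end{prop}

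\begin{proof}
We draw the curves on the cylinder $(\R/3\Z)\times\R$, which embeds in the plane.
The curves $a_0,a_1,a_2$ are the three disjoint helices
\[
a_i=\{(y-i,\,y) : \tfrac12\le y\le k+\tfrac12\}.
\]
The path runs along the vertical line $x=0$: let
$c_j=\{0\}\times[j-\frac13,j+\frac13]$ for $1\le j\le k$, let
$b_j=\{0\}\times[j+\frac13,j+\frac23]$ for $1\le j\le k-1$, and let
\[
b_0=\bigl(\{0\}\times[0,\tfrac23]\bigr)\cup\bigl([0,1]\times\{0\}\bigr),\qquad
b_k=\bigl(\{0\}\times[k+\tfrac13,k+1]\bigr)\cup\bigl([0,1]\times\{k+1\}\bigr).
\]
Finally, let $u_l=\{\frac{l}{k+1}\}\times[0,k+1]$.

The helix $a_i$ meets the line $x=0$ exactly at the points $(0,j)$ with $1\le j\le k$ and
$j\equiv i\pmod 3$.
It makes at least one full turn, so it meets every $u_l$.
Each $u_l$ meets $b_0$ and $b_k$ and no other curve of the path.
Hence these curves represent $G_k$.
\end{proof}

In this representation the path visits $a_1,a_2,a_0,a_1,\ldots$ in cyclic order, and on the
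way back along $u_l$ they are visited in the opposite cyclic order.
The next lemma implies that such an unwinding cannot be avoided.

Let $A_0,A_1,A_2$ be vertex-disjoint connected subgraphs of a plane graph, and let $\gamma$
be a cycle of that graph.
Go once around $\gamma$ and write down $i$ at every vertex that belongs to $A_i$.
In the resulting cyclic sequence, give a step from $i$ to $i+1$ the value $1$, a step from
$i+1$ to $i$ the value $-1$, and a step from $i$ to $i$ the value $0$, where the indices
are taken modulo $3$.

\begin{lem}\label{lem:winding}
The sum of the values of all steps is $-3$, $0$ or $3$.
\end{lem}

\begin{proof}
The sequence is cyclic, so it enters each index as many times as it leaves it.
Hence the number of steps from $i$ to $i+1$ minus the number of steps from $i+1$ to $i$ is
the same number $w$ for $i=0,1,2$, and the sum in question is $3w$.
We assume that $w\ne0$ and show that $|w|\le 1$.

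View the graph on the sphere.
Choose a spanning tree of $A_i$ and let $B_i$ be a thin closed disk around it.
We take these three disks to be disjoint, and such that the boundary of $B_i$ meets the
graph only where a non-tree edge leaves the tree, crossing that edge properly.
The part of $\gamma$ outside the interiors of the disks consists of disjoint arcs, which we
call \emph{links}.
For $i\ne j$, the steps from $i$ to $j$ correspond to the links that lead from $B_i$ to
$B_j$.
As $w\ne 0$, every two of the disks are joined by a link.

Mark a point of $\partial B_0$ by $j\in\{1,2\}$ if a link joins it to $B_j$.
Let $E$ be the closure of the complement of $B_0$, which is a disk.
The marks along $\partial B_0$ contain no subsequence $1,2,1,2$.
Indeed, the two points marked $1$ would be joined in $E$ through $B_1$, the two points
marked $2$ would be joined in $E$ through $B_2$, and we would have two disjoint curves in
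a disk with alternating endpoints.\footnote{This is the usual argument that gives a
Davenport--Schinzel sequence of order two along the boundary of a face; see,
e.g.,~\cite{AKP}.}
Thus there is an arc $J$ of $\partial B_0$, possibly a single point, whose endpoints are
marked $1$, and which contains all the points marked $1$ and no point marked $2$.

Consider a link with both ends on $\partial B_0$.
It splits $E$ into two parts.
The union of $B_1$, $B_2$ and the links that end on them is connected and avoids this link,
so it lies in one of the parts.
Therefore one of the two arcs of $\partial B_0$ between the ends of the link contains no
marked point.
It follows that $J$ contains either both ends of the link or none of them.
Since $\gamma$ leaves $B_0$ at one of these ends and enters it at the other, we conclude
that $w$ equals the number of points of $J$ at which $\gamma$ leaves $B_0$ minus the number
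of points of $J$ at which it enters $B_0$.

Finally, $\gamma$ is a simple closed curve.
As we move along $\partial B_0$, we pass alternately from the left side of $\gamma$ to its
right side and from its right side to its left side.
Hence the points at which $\gamma$ leaves and enters $B_0$ alternate along $J$, and
$|w|\le1$.
\end{proof}

Now take any planar representation of $G_k$ and regard the union of its curves as a plane
graph, whose vertices are the crossings and the endpoints of the curves.
Let $A_i$ be the union of $a_i$ and all the curves $c_j$ with $j\equiv i\pmod 3$.
By the definition of $G_k$, the subgraphs $A_0,A_1,A_2$ are connected and pairwise
disjoint.

Fix $u\in\{u_1,\ldots,u_k\}$ and let $M$ be the number of crossings of $u$ with $a_0$,
$a_1$ and $a_2$.
The vertices $b_0,c_1,b_1,\ldots,c_k,b_k,u$ form an induced cycle in $G_k$.
Among the closed walks that consist of one subpath of each of these curves, in this order,
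let $\gamma$ be a shortest one.
No subpath is a single point, since no point lies on three curves.
Non-consecutive subpaths are disjoint.
Consecutive subpaths share only their common endpoint, for otherwise $\gamma$ could be
shortened.
Thus $\gamma$ is a cycle.

For each $j$ choose a vertex $p_j$ on the subpath of $\gamma$ along $c_j$.
For $1\le j\le k-1$ the curve $b_j$ meets only $c_j$ and $c_{j+1}$.
So between $p_j$ and $p_{j+1}$ only the indices $j$ and $j+1$ are written down, and the
values of the steps there add up to $1$.
The part of $\gamma$ from $p_1$ to $p_k$ therefore contributes $k-1$.
The rest of $\gamma$ follows $c_k,b_k,u,b_0,c_1$.
It writes only the index $k$ along $c_k$ and $b_k$, then at most $M$ indices along $u$, and
then only the index $1$ along $b_0$ and $c_1$.
Hence it has at most $M+1$ steps of non-zero value.
By Lemma~\ref{lem:winding},
\[
(k-1)-(M+1)\le 3,
\]
that is, $M\ge k-5$.

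For the last part of the theorem, consider a representation of $g+1$ disjoint copies of
$G_k$ on a surface of Euler genus $g$.
The union of the curves is an embedded graph with $g+1$ components.
Euler genus is additive over components~\cite{MT}, so one of them is a planar graph.
A plane embedding of this component is a planar representation of $G_k$ with the same
number of crossings on each curve, and the bound above applies to it.
This proves Theorem~\ref{thm:lower}.

\paragraph{Remarks.}
(1)~The crossings that we counted are different for different vertices $u_l$.
Thus $G_k$ has $O(n)$ edges but needs at least $k(k-5)=n^2/9-O(n)$ crossings in the plane,
where $n=3k+4$.
By contrast, Corollary~\ref{cor:degree} gives $O(n)$ crossings when the maximum degree is
bounded.

(2)~Conjecture~\ref{conj:karol} also fails for graphs of arbitrarily large girth.
Keep only one of the vertices $u_l$ and replace each $b_j$ by a long path; the construction
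and the proof go through in the same way.

\section{Proof of Theorem~\ref{thm:redraw}}\label{sec:redraw}

We will use Higman's lemma in the following form.

\begin{lem}[Higman~\cite{Higman}]\label{lem:higman}
Every set $L$ of words over a finite alphabet has a finite subset $L_0$ such that each word
of $L$ contains a word of $L_0$ as a (not necessarily contiguous) subsequence.
\end{lem}

Let a graph be drawn on a surface $\Sigma$ of Euler genus $g$, and let $R$ be the set of
pairs of edges that cross.
Among all drawings with the same vertex positions in which every crossing pair belongs to
$R$, choose one with the smallest total number of crossings.
Let $e$ be an edge that crosses exactly $k\ge1$ edges $e_1,\ldots,e_k$ in this drawing.
It is enough to bound the number of crossings on $e$ in terms of $k$ and $g$.
Indeed, $e$ crossed at least $k$ edges originally, and we may take $F$ to be non-decreasing
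in its first argument.

Let the \emph{window} $W$ be a thin closed disk around a subarc of $e$ that contains all
the crossings of $e$.
We choose $W$ so that it contains no vertex, and so that the drawing inside it consists of
one piece of $e$ and of pairwise disjoint chords, one through each crossing.
Let $S$ be the closure of $\Sigma\setminus W$.

The part of $e_i$ in $S$ consists of two \emph{tails}, each of which joins an endpoint of
$e_i$ to $\partial W$, and of \emph{arcs}, which have both ends on $\partial W$.
The ends of arcs and tails that lie on $\partial W$ are \emph{terminals}.
The arcs, tails and terminals of $e_i$ have the \emph{label} $i$.
Two labels $i$ and $j$ \emph{conflict} if $i=j$ or $\{e_i,e_j\}\notin R$.
Thus an arc is disjoint from every other arc or tail whose label conflicts with its own.

A set $X$ of arcs is \emph{feasible} if the terminals of the arcs in $X$ and of the $2k$
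tails can be split into pairs, so that the two terminals in each pair have the same label,
and no two pairs with conflicting labels alternate along $\partial W$.
The chords in $W$ show that the set of all arcs is feasible.

\begin{prop}\label{prop:reconnect}
If $X$ is feasible, then $e$ has at most $\binom{|X|+k+1}{2}$ crossings.
\end{prop}

\begin{proof}
Erase the drawing inside $W$, and erase all arcs that are not in $X$.
Identify $W$ with a round disk and join each of the $|X|+k$ pairs of terminals by a
straight chord.
Restore $e$ by one more straight chord, and perturb the chords so that no three of them
share a point.

Chords with the same label are disjoint.
Hence the tails, arcs and chords with label $i$ form a simple curve between the endpoints
of $e_i$, and possibly some closed curves.
We discard the closed curves and take the remaining curve as the new $e_i$.

No crossing was added outside $W$.
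Inside $W$, chords with conflicting labels do not cross, and $\{e,e_i\}\in R$ for every
$i$.
So every crossing pair still belongs to $R$.
The window now contains at most $\binom{|X|+k+1}{2}$ crossings, whereas previously it
contained all the crossings of $e$.
The claim follows from the minimality of the drawing.
\end{proof}

It remains to prove the following.

\begin{lem}\label{lem:small}
There is a feasible set whose size is bounded by a function of $k$ and $g$.
\end{lem}

Fix a point $z\in\partial W$ that is not a terminal.
Cutting $\partial W$ at $z$ gives a linear order $<$ on the terminals.
The smaller terminal of an arc is its \emph{first} terminal and the other one is its
\emph{second} terminal.
We \emph{mark} $z$ and the endpoints of $e_1,\ldots,e_k$, at most $2k+1$ points in all.
An arc is \emph{trivial} if, together with an interval of $\partial W$, it bounds a closed
disk in $S$ that contains no marked point.
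Otherwise it is \emph{essential}.

\begin{prop}\label{prop:essential}
The set of essential arcs is feasible.
\end{prop}

\begin{proof}
We start with the set of all arcs and remove the trivial arcs one by one, in increasing
order of the lengths of their intervals, keeping the set feasible.

Let $\alpha$ be the next arc to be removed, and let $i$ be its label and $p<q$ its
terminals.
Suppose that a terminal whose label conflicts with $i$ lies strictly between $p$ and $q$.
Its arc or tail avoids $\alpha$, and hence lies in the disk that $\alpha$ cuts off.
This disk contains no marked point, so the terminal belongs to a trivial arc with a shorter
interval, which has already been removed.
Thus no remaining terminal strictly between $p$ and $q$ has a label that conflicts with
$i$.

If $p$ is paired with $q$, we simply drop this pair.
Otherwise we replace the pairs $\{p,p'\}$ and $\{q,q'\}$ by $\{p',q'\}$.
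Any other pair whose label conflicts with $i$ does not separate $p'$ from $p$, nor $p$ from
$q$, nor $q$ from $q'$ on $\partial W$.
Hence it does not separate $p'$ from $q'$.
\end{proof}

From now on we ignore the trivial arcs.
We group the essential arcs of each label into parallel families, by a standard Euler
characteristic count.

Fix a label $i$ and cut $S$ along the essential arcs with this label.
Each arc leaves two copies on the boundaries of the resulting pieces.
Denote by $s(Y)$ the number of copies on the boundary of a piece $Y$.
A piece $Y$ is a \emph{rectangle} if it is a disk, $s(Y)=2$, and it contains no marked
point.
Every arc has two sides, so the rectangles link the arcs into chains.
A chain cannot close up into a cycle, since its rectangles would then cover all of $S$,
including the marked points.
We call a maximal chain a \emph{band}; it may consist of a single arc.

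\begin{prop}\label{prop:bands}
There are at most $3g+5k$ bands with label $i$.
\end{prop}

\begin{proof}
Suppose that there are $q\ge1$ essential arcs with label $i$.
The Euler characteristic of $S$ is $1-g$, and each cut increases it by one.
Since $\sum_Y s(Y)=2q$, we have
\[
\sum_Y \left(\frac{s(Y)}2-\chi(Y)\right)=q-(1-g+q)=g-1 .
\]
A rectangle contributes zero to this sum.
Any other disk with $s(Y)\le2$ contains a marked point, because the arcs are essential.
There are at most $2k+1$ such disks, and each of them contributes at least $-1/2$.
Every remaining piece is a disk with $s(Y)\ge3$ or satisfies $\chi(Y)\le0$, so it
contributes at least $s(Y)/6$.
Therefore the number of copies of arcs that do not lie on rectangles is at most
\[
2(2k+1)+6\left(g-1+\frac{2k+1}{2}\right)<6g+10k .
\]
Every band accounts for exactly two of these copies.
\end{proof}

The arcs and rectangles of a band form a strip that meets $\partial W$ in two disjoint
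intervals, neither of which contains $z$.
We call them the \emph{slots} of the band.
The \emph{first} slot contains the first terminals of the arcs of the band and the
\emph{second} slot contains their second terminals.
We also regard the terminal of each tail as a one-point slot.
A slot inherits the label of its band or tail.
By the terminals \emph{of} a slot we mean those that come from its own band or tail; these
include its endpoints.

The following observation will be used several times.
\begin{itemize}
\item[$(*)$]
Let $B$ be a band, and let $\beta\notin B$ be an essential arc or a tail whose label
conflicts with that of $B$.
If a terminal of $\beta$ lies in a slot of $B$, then $\beta$ is an arc that \emph{runs
through} $B$, that is, it lies in a rectangle of $B$ and joins the two slots of $B$.
\end{itemize}
Indeed, $\beta$ starts in a rectangle of $B$ and cannot leave it.
It is not a tail, since the rectangle contains no marked point.
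Its terminals are not on the same side of the rectangle, since it is not trivial.

Write $\alpha\prec\beta$ if the first terminal of the arc $\alpha$ precedes the first
terminal of the arc $\beta$.
The order $\prec$ need not determine the order of all the terminals, as arcs whose labels
do not conflict may cross each other arbitrarily.
However, it determines all the comparisons that matter for feasibility.

\begin{prop}\label{prop:rules}
Let $I$ and $J$ be slots with conflicting labels, possibly $I=J$.
Then one of the following four rules holds simultaneously for all terminals $p$ of $I$ and
$q\ne p$ of $J$:
\begin{enumerate}[label=(\roman*)]
\item $p<q$;
\item $p>q$;
\item $p<q$ if and only if the arc of $p$ precedes the arc of $q$ in $\prec$;
\item $p<q$ if and only if the arc of $q$ precedes the arc of $p$ in $\prec$.
\end{enumerate}
\end{prop}

\begin{proof}
If $I$ and $J$ are disjoint, then (i) or (ii) holds.
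Disjoint arcs that join the two slots of a band inside its strip appear in the second slot
either in the same order as in the first slot or in the reverse order.
Which of the two happens depends only on the strip.
This settles the case $I=J$.

Suppose that $I\ne J$ and that they intersect.
Then one of them contains an endpoint of the other, say $I$ contains a terminal of $J$.
By $(*)$, the slots $I$ and $J$ belong to two different bands $B$ and $B'$, and some arc
$\beta_0\in B'$ runs through $B$.
The first terminal of $\beta_0$ lies in the first slot of $B$ and its second terminal lies
in the second slot of $B$.
So either $I$ and $J$ are both first slots, in which case (iii) holds by definition, or
they are both second slots.

In the latter case, say that $\alpha\in B$ and $\beta\in B'$ \emph{agree} if their second
terminals are in the same order as their first terminals.
Since $\beta_0$ runs through $B$, it agrees with all arcs of $B$ or with none of them.
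We claim that likewise each $\alpha\in B$ agrees with all arcs of $B'$ or with none of
them.
If $\alpha$ runs through $B'$, then this holds for the same reason.
Otherwise, by $(*)$, both terminals of $\alpha$ lie outside the slots of $B'$, and so
$\alpha$ compares in the same way with all arcs of $B'$.

It follows that either all pairs in $B\times B'$ agree or none of them does.
These two possibilities are (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By a \emph{configuration} we mean a window with its point $z$ and its labeled arcs and
tails, arising as above from any drawing, for the given values of $k$ and $g$.
In each configuration, number the bands and number the tails.
The \emph{type} of a configuration consists of the conflict relation on the labels, the
number of bands, the label of each band and each tail, and one valid rule from
Proposition~\ref{prop:rules} for every ordered pair of slots with conflicting labels.
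By Proposition~\ref{prop:bands} there are at most $k(3g+5k)$ bands, so there are finitely
many types.

The \emph{word} of a set $X$ of essential arcs is obtained by listing its arcs in the order
$\prec$ and replacing each arc by the number of its band.
Here the bands are always those of the whole configuration.

We claim that the type of the configuration and the word of $X$ determine whether $X$ is
feasible.
Let $X$ and $X'$ have the same word, in two configurations of the same type.
Map the $j$th arc of $X$ to the $j$th arc of $X'$ for every $j$, and map each tail to the
tail with the same number.
This gives a bijection between the terminals, in which first terminals go to first
terminals.
It preserves labels, slots and the order $\prec$.
By Proposition~\ref{prop:rules}, it also preserves the order of any two terminals whose
labels conflict.
Now consider two pairs of terminals, one with label $i$ and one with label $j$, where $i$
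and $j$ conflict.
Every label conflicts with itself, so the order of all four terminals is preserved.
Hence the two pairs alternate if and only if their images do, and the claim follows.

For a type $\tau$, let $L(\tau)$ be the set of the words of all feasible sets of essential
arcs in all configurations of type $\tau$.
Let $L_0(\tau)\subseteq L(\tau)$ be the finite set given by Lemma~\ref{lem:higman}, and let
$C(k,g)$ be the largest length of a word in any of the finitely many sets $L_0(\tau)$.

Finally, let $\tau$ be the type of our configuration.
By Proposition~\ref{prop:essential}, the word of the set of all essential arcs belongs to
$L(\tau)$.
Therefore it has a subsequence that belongs to $L_0(\tau)$.
This subsequence is the word of a set $X$ of at most $C(k,g)$ arcs, and $X$ is feasible by
the claim.
\end{proof}

By Lemma~\ref{lem:small} and Proposition~\ref{prop:reconnect}, the edge $e$ has at most
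$\binom{C(k,g)+k+1}{2}$ crossings.
This proves Theorem~\ref{thm:redraw}.

\subsection{An application to string graphs}\label{sec:strings}

To deduce Theorem~\ref{thm:upper} we turn a string representation into a drawing of a
graph, in the spirit of~\cite{KM,SS}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a representation of a graph $G$ on a surface of Euler genus $g$.
For each edge $uv$ of $G$ choose a common point $p_{uv}$ of the curves of $u$ and $v$.
By small local changes we remove every other common point at which a curve ends or at which
two curves touch without crossing properly.
Declare the points $p_{uv}$ and the endpoints of the curves to be vertices.
They split the curve of each $u$ into at most $d(u)+1$ pieces, which we regard as the edges
of a drawing.

A piece of the curve of $u$ crosses only pieces of the curves of neighbors of $u$.
There are at most $\sum_{v\in N(u)}(d(v)+1)\le 2D(u)$ such pieces.
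Apply Theorem~\ref{thm:redraw}, and join the redrawn pieces of each curve in their original
order.

No new pair of pieces crosses.
Hence the resulting curves are simple, and the curves of non-adjacent vertices are
disjoint.
The curves of adjacent vertices $u$ and $v$ still meet at $p_{uv}$, and no point lies on
three curves.
We thus have a representation of $G$ in which the curve of each vertex $u$ has at most
\[
d(u)+(d(u)+1)\,F(2D(u),g)
\]
crossings.
Since $d(u)\le D(u)$, this is bounded by a function of $D(u)$ and $g$.
\end{proof}

\paragraph{Remarks.}
(1)~Because of the use of Higman's lemma, our proof gives no explicit bound on $F(k,g)$.
The dependence on $k$ must be at least exponential, already in the plane~\cite{KM}.
We do not know whether $F(k,g)$ can be taken to be exponential in a polynomial of $k$ and
$g$.

(2)~The proof of Theorem~\ref{thm:lower} uses three pairwise disjoint neighbors of $u$ that
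have large degree, and Lemma~\ref{lem:winding} has no analogue for two sets.
We leave open whether Theorem~\ref{thm:upper} remains true when the two largest terms of
the sum $D(u)$ are omitted.

\end{document}
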